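\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{para}[thm]{}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\tr}{\triangleright}

\begin{document}

\title{Factorization of birational maps between completions of open surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every normal quasi-projective surface over an arbitrary field has completions of an explicit standard form, and that every isomorphism of such surfaces factors into fibered modifications, reversions and flips between standard completions. The factorization of minimal length is unique. This extends to all surfaces the theorem of Blanc and Dubouloz on surfaces completed by a zigzag. It gives a canonical tree for the automorphism group of any surface, and a triviality criterion for inseparable forms of the affine plane. For affine surfaces completed by a zigzag, we also prove that the number of reversions is lower semicontinuous in families.
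\end{abstract}
\maketitle

\section*{Introduction}

By the Jung--van der Kulk Theorem, an automorphism of the affine plane is a product of affine and triangular maps in an essentially unique way. Geometrically, this is a statement about the birational maps between completions of the plane. V.~I.~Danilov and M.~H.~Gizatullin \cite{DG} developed this point of view for surfaces completed by a \emph{zigzag}, that is, a chain of projective lines. J.~Blanc and A.~Dubouloz \cite{BD} gave it a particularly simple form. They consider \emph{$1$-standard pairs}, which are rational projective surfaces with a zigzag of type $[0,-1,-n_1,\dots,-n_r]$, $n_i\geq2$, whose components are projective lines over the base field. They prove that an isomorphism between the complements of two such zigzags has a unique shortest factorization into \emph{fibered modifications} and \emph{reversions}.

Most surfaces have no completion of this kind. The boundary may be branched or disconnected, and may contain cycles or irrational curves. Over a non-closed field its components and nodes need not be rational, and over an imperfect field one cannot reduce to the algebraically closed case by Galois descent. This raises two questions.

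1) Is there a unique factorization theorem valid for every surface over every field?

2) How does the factorization vary in an algebraic family of maps?

To answer the first one, we define \emph{standard pairs} by an explicit condition on the boundary (Definition~\ref{Def:Standard}), and we add a third kind of basic map, the \emph{flip}, which occurs only for triangles and hexagons of $(-1)$-curves. Our main result is the following (Proposition~\ref{Prp:Existence} and Theorem~\ref{Thm:Main}).

\begin{thm*}
Let $k$ be any field. Every normal quasi-projective surface over $k$ can be completed into a standard pair. Let $\phi:(X,B)\dashrightarrow(X',B')$ be a birational map between standard pairs which induces an isomorphism $X\setminus B\to X'\setminus B'$. Then $\phi$ is an isomorphism or a composition
\[(X,B)=(X_0,B_0)\stackrel{\phi_1}{\dashrightarrow}(X_1,B_1)\stackrel{\phi_2}{\dashrightarrow}\cdots\stackrel{\phi_n}{\dashrightarrow}(X_n,B_n)=(X',B')\]
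of fibered modifications, reversions and flips between standard pairs. When $n$ is minimal, this factorization is unique up to isomorphisms of the intermediate pairs.
\end{thm*}

For $1$-standard pairs this is the theorem of \cite{BD}, which we use in the proof. For general boundaries, the closest earlier result is that of H.~Flenner, S.~Kaliman and M.~Zaidenberg \cite{FKZ,FKZ2}, who obtain over $\mathbb{C}$ the existence of a decomposition into elementary transformations. A comparison is made in \ref{Par:Literature}.

It follows from the theorem that the automorphism group of any surface acts on a canonical tree, and that each vertex stabilizer extends to a completion or preserves a fibration of genus zero (Theorem~\ref{Thm:Tree}). We deduce that a form of $\A^2$, possibly inseparable, is trivial as soon as it has an automorphism whose iterates have unbounded degree (Theorem~\ref{Thm:Forms}).

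We treat the second question for affine surfaces with a $1$-standard completion. We show that the number of reversions is lower semicontinuous in any characteristic (Theorem~\ref{Thm:Families}). For the plane in characteristic zero, this goes back to J.-P.~Furter \cite{Fur}, see \cite[Proposition 4.3]{FP}.

Standard pairs are constructed in Section~\ref{Sec:Prelim}, and the three basic maps are described in Section~\ref{Sec:Links}. The main theorem is proved in Section~\ref{Sec:Factorization} and the tree is built in Section~\ref{Sec:Tree}. Section~\ref{Sec:Examples} contains examples and the results on forms and on families.

\section{Preliminaries: standard pairs and associated rulings}\label{Sec:Prelim}

We work over an arbitrary field $k$. A \emph{surface} is a normal integral quasi-projective $k$-scheme of dimension two. It need not be geometrically normal or geometrically reduced.

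\begin{defn}
A \emph{pair} $(X,B)$ consists of a projective surface $X$ and a reduced divisor $B$ in its regular locus, subject to the following conditions. The components of $B$ are regular, and at most two of them pass through any point. When two do, their local equations generate the maximal ideal, and the point is called a \emph{node}. Two components may share several nodes. A \emph{birational map of pairs} is a birational map which induces an isomorphism between the complements of the boundaries.

A \emph{completion} of a surface $S$ is a pair with $X\setminus B=S$, up to isomorphisms inducing the identity on $S$. We often denote it by $X$.
\end{defn}

\begin{para}
We use the classical birational geometry of regular surfaces \cite{Lip1,Lip2}. Every surface has a completion. A morphism of completions is a composition of blow-ups of closed points of the boundaries. Two completions have a unique \emph{minimal resolution} $X\stackrel{\sigma}{\leftarrow}Z\stackrel{\sigma'}{\rightarrow}X'$, which is the smallest completion dominating both. We identify a boundary component with its strict transforms, that is, with a valuation of $k(S)$. A completion is determined by its set of components. The Hodge index theorem and Zariski's lemma on fibers are applied on a desingularization.

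The definitions below do not depend on the base field. When studying the completions of a fixed surface $S$, we may therefore assume that $k$ is algebraically closed in $k(S)$, so that $H^0(X,\OO_X)=k$.
\end{para}

\begin{defn}
Let $D$ be a component of $B$, and put $k_D=H^0(D,\OO_D)$. A point of $D$ is \emph{rational} if its residue field is $k_D$. The \emph{weight} of $D$ is the integer $w(D)=D^2/[k_D:k]$.

We call $D$ \emph{linear} if $D\cong\p^1_{k_D}$ and $D$ carries at most two nodes, all of them rational. Otherwise $D$ is a \emph{rupture component}. A \emph{$w$-curve} is a linear component of weight $w$. A $(-1)$-curve is \emph{superfluous} if it carries exactly one node, or two nodes shared with two distinct components.

A \emph{segment} is a connected component of the union of the linear components. It is either a chain or a cycle of length at least two. Its \emph{type} is its sequence of weights, written $[w_1,\dots,w_n]$ for a chain and $((w_1,\dots,w_n))$ for a cycle.
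\end{defn}

\begin{para}\label{Par:Moves}
The superfluous components are exactly the exceptional curves of blow-ups of pairs. Indeed, Castelnuovo's criterion contracts a superfluous component $D$ to a regular point with residue field $k_D$, at which the neighbors of $D$ become regular curves with distinct tangents. The converse is clear. In particular, \emph{no superfluous component of a minimal resolution is contracted by both $\sigma$ and $\sigma'$}.

All components of a segment $\Sigma$ have the same field of constants, since two adjacent ones share a rational point. A \emph{move} in $\Sigma$ is one of the following operations:
\begin{itemize}
\item the blow-up of a node of $B$ lying on $\Sigma$;
\item the blow-up of a rational point on a component of $\Sigma$ which carries at most one node;
\item the contraction of a superfluous component of $\Sigma$, if $\Sigma$ is reducible.
\end{itemize}
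A move transforms $\Sigma$ into a segment and changes its weights by the usual rules. It preserves the rupture components and their sets of nodes, and it does not affect the other segments.

An \emph{elementary transformation} at a $0$-curve $F$ is a move blowing up a point of $F$, followed by the contraction of $F$. If a neighbor of $F$ in $\Sigma$ meets $F$ once, elementary transformations at $F$ can give it any prescribed weight.
\end{para}

By a \emph{fibration} we mean a morphism $\pi:X\to T$ onto a regular projective curve such that $\pi_*\OO_X=\OO_T$. It is determined by the support of any one of its fibers.

\begin{lem}\label{Lem:Ruling}
Every $0$-curve $F$ is a scheme-theoretic fiber of a fibration $\pi_F:X\to T$ whose generic fiber has genus zero. A component of $B$ which meets $F$ in exactly one point is a section of $\pi_F$.
\end{lem}

\begin{proof}
Put $d=[k_F:k]$. The normal bundle of $F$ is trivial, so we have exact sequences
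\[0\to\OO_X((m-1)F)\to\OO_X(mF)\to\OO_F\to0.\]
They give $\chi(\OO_X(mF))=\chi(\OO_X)+md$ and $h^2(\OO_X(mF))\leq h^2(\OO_X)$. Hence $h^0(\OO_X(mF))$ is unbounded, and for some $m\geq1$ the sheaf $\OO_X(mF)$ has a section which vanishes nowhere on $F$. We obtain a morphism $X\to\p^1_k$ with fiber $mF$. Let $\pi_F:X\to T$ be its Stein factorization. Then $\pi_F^*(t)=aF$ for some $t\in T$ and $a\geq1$. If $g$ is the arithmetic genus of the generic fiber, flatness gives
\[ad=\chi(\OO_{aF})=[k(t):k](1-g).\]
Since the residue field $k(t)$ is contained in $k_F$, we get $a=1$, $g=0$ and $k(t)=k_F$. A component $D$ meeting $F$ once satisfies $D\cdot F=[k(t):k]$, so $D\to T$ has degree one.
\end{proof}

We call $\pi_F$ a \emph{ruling} of the pair, and we compare rulings of different completions by means of the subfields $k(T)\subset k(S)$. A connected curve in $B$ which is disjoint from $F$ lies in a fiber of $\pi_F$. By Zariski's lemma its weights are nonpositive, and if one of them is zero then the curve is irreducible and is the support of that fiber.

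\begin{defn}\label{Def:Standard}
A segment is \emph{rigid} if its weights are negative and none of its components is superfluous. It is \emph{special} if its type belongs to one of the following families, where $m\geq1$ and $n_i\geq2$:
\begin{itemize}
\item[I.] $[0]$, \ $[0,0,0]$, \ $((0,-m))$, \ $((0,0,0,-m))$;
\item[II.] $[0,-1,-n_1,\dots,-n_r]$ with $r\geq0$;
\item[III.] $((0,0,-n_1,\dots,-n_r))$ with $r\geq1$;
\item[IV.] $((-1,\dots,-1))$ of length $3$ or $6$;
\item[V.] $((0,0,0))$, and $((-1,\dots,-1))$ of length $4$ or $5$.
\end{itemize}
A pair is \emph{standard} if each of its segments is rigid or special.
\end{defn}

\begin{para}\label{Par:Hodge}
No special segment is negative definite, and every special segment other than $[0]$ supports a divisor of positive square. By the Hodge index theorem, a standard pair has at most one special segment, unless all its special segments have type $[0]$.
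\end{para}

\begin{prop}\label{Prp:Existence}
Every surface has a standard completion.
\end{prop}

\begin{proof}
Start with a completion without superfluous components. A segment $\Sigma$ which is not rigid has a component of nonnegative weight. It suffices to make each such segment special by moves. After some blow-ups, $\Sigma$ contains a $0$-curve $F$.

a) Suppose that $\Sigma$ is a chain. If $F$ is not its first component, elementary transformations turn the preceding component into a $0$-curve. So we may assume that $F$ comes first. If $\Sigma=F$ we are done. Otherwise write $\Sigma=F\tr C\tr E$, where $C$ is the second component and $E$ is the rest of the chain. Contract $(-1)$-curves of $E$ as long as there are any. Since $E$ is disjoint from $F$, either its weights are now at most $-2$, or it is a single $0$-curve. We give $C$ the weight $-1$ in the first case and $0$ in the second.

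b) Suppose that $\Sigma$ has type $((0,w))$. If $w<0$ it is special. If $w=0$, blowing up a node gives $((-1,-1,-1))$. If $w>0$, then $w$ blow-ups of nodes turn the second component into a $0$-curve in a longer cycle.

c) Suppose that $\Sigma$ is a cycle of length at least three. After elementary transformations, its components $A,A',E_1,\dots,E_r$ have weights $0,0,w_1,\dots,w_r$. If $r\geq2$ and some $w_i$ equals $-1$, we contract $E_i$ and restore the two zeros by an elementary transformation if necessary. This lowers $r$.

Assume that $r\geq2$ and that no $w_i$ equals $-1$. Each $E_i$ is disjoint from $A$ or from $A'$, so $w_i\leq0$. If no $w_i$ vanishes, $\Sigma$ is in family III. Otherwise, by symmetry, $w_i=0$ for some $i<r$. Then $E_i$ is a fiber of $\pi_A$, so it meets the sections $A'$ and $E_r$. Thus the type is $((0,0,0,w_2))$. It is in family I if $w_2<0$. If $w_2=0$, blowing up two opposite nodes gives a hexagon of $(-1)$-curves.

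There remains the type $((0,0,w))$, which is special if $w\leq-2$ or $w=0$. If $w=-1$ we blow up $A\cap A'$, and if $w=1$ we blow up the two nodes of $E_1$. The results are in family V. If $w\geq2$, an elementary transformation gives $((0,1,w-1))$, and a blow-up gives $((0,0,-1,w-2))$. The last component is disjoint from the second, so $w=2$ and we reach family I.
\end{proof}

\section{Three basic birational maps between standard pairs}\label{Sec:Links}

\subsection{Fibered modifications and flips}

\begin{defn}
A birational map between standard pairs is a \emph{fibered modification} if it is not an isomorphism and transforms a ruling of the source into a ruling of the target.
\end{defn}

\begin{defn}
Consider a standard pair with a segment in family IV. For a triangle, a \emph{flip} contracts one component and blows up the opposite node. For a hexagon, a \emph{flip} contracts two opposite components and blows up the two nodes which lie on neither of them.
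\end{defn}

A flip produces a segment of the same type, and its inverse is a flip.

\subsection{Reversions}

Let $\Sigma=F\tr C\tr E$ be a segment in family II. By Lemma~\ref{Lem:Ruling}, $C$ is a section of $\pi_F:X\to T$. Hence $T\cong\p^1_{k_C}$ and $k_C=H^0(X,\OO_X)=k$. So the components of $\Sigma$ are projective lines over $k$, and $X$ is smooth along these smooth Cartier divisors. The generic fiber of $\pi_F$ has genus zero and a rational point, so $X$ is $k$-rational. Therefore $(X,\Sigma)$ is a $1$-standard pair in the sense of \cite{BD}. The following condition plays a particular role:
\begin{equation}\tag{$*$}
n_i=2\quad\text{for all }i\qquad(\text{this includes the case }r=0).
\end{equation}

We collect the results of \cite{BD} that we need. They are 2.2.3, 2.2.4, 2.3.1--2.3.8, 2.4.1, 3.0.2 and 3.2.4 there. Assertion (a) recalls what a reversion of $1$-standard pairs is.

\begin{thm}[Blanc--Dubouloz]\label{Thm:BD}
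The following hold for maps $(X,\Sigma=F\tr C\tr E)\dashrightarrow(X',\Sigma'=F'\tr C'\tr E')$ between $1$-standard pairs over any field.

\emph{(a)} Every rational point $p\in F\setminus C$ determines a unique reversion. It consists of the contraction of $C$ and the blow-up of $p$, followed by blow-ups of nodes of the chain and contractions of $(-1)$-curves of the chain, in a pattern which depends only on the type. The exceptional curve of $p$ becomes the last component of $\Sigma'$, and the sequence $(n_i)$ is reversed. The boundary of the minimal resolution is a chain ${}^t(C\tr E)\tr H\tr(C'\tr E')$, where ${}^t$ reverses the order and $H$ runs from $F$ to $F'$. The inverse of a reversion is a reversion.

\emph{(b)} A fibered modification or a reversion has a unique proper base-point, its \emph{center}. Let $q\in F'$ be the center of its inverse. A fibered modification has center $F\cap C$, contracts $F$ to $q=F'\cap C'$, and maps $X\setminus F$ isomorphically onto $X'\setminus F'$. The reversion determined by $p$ has center $p$ and contracts $C\cup E$ to $q$. If $(*)$ fails, it also contracts $F$ to $q$. If $(*)$ holds, it induces an isomorphism between the surfaces obtained by contracting $C\cup E$ and $C'\cup E'$, and an isomorphism $F\to F'$ sending $p$ to $F'\cap C'$.

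\emph{(c)} A birational map of $1$-standard pairs which is not an isomorphism is a composition $\phi_n\circ\dots\circ\phi_1$ of fibered modifications and reversions. Call such a composition \emph{reduced} if $\phi_i^{-1}$ and $\phi_{i+1}$ always have distinct centers and, when $(*)$ holds, are never both reversions. A reduced composition with $n\geq1$ is not an isomorphism, and it is the unique factorization of minimal length of its product. If $\phi_i$ and $\phi_{i+1}$ violate the condition, they are of the same kind, and their product is an isomorphism or a map of that kind.
\end{thm}

\begin{defn}
A birational map between standard pairs having segments $\Sigma,\Sigma'$ in family II is a \emph{reversion} if it is a reversion $(X,\Sigma)\dashrightarrow(X',\Sigma')$. A \emph{link} is a fibered modification, a reversion or a flip.
\end{defn}

The next observation is contained in the proof of \cite[Lemma 3.2.4]{BD}.

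\begin{lem}\label{Lem:Track}
Let $\phi_n\circ\dots\circ\phi_1$ be a reduced composition between $1$-standard pairs $(X_i,F_i\tr C_i\tr E_i)$, and let $q_i\in F_i$ be the center of $\phi_i^{-1}$. For $1\leq i<n$, the map $\phi_{i+1}$ is defined at $q_i$ and sends it to $q_{i+1}$.
\end{lem}

\begin{proof}
The point $q_i$ is not the center of $\phi_{i+1}$. The assertion follows if $\phi_{i+1}$ contracts $F_i$. Otherwise $\phi_{i+1}$ is a reversion and $(*)$ holds. Then $\phi_i$ is a fibered modification, so $q_i$ lies on $C_i$, which is contracted to $q_{i+1}$.
\end{proof}

\section{Factorization of birational maps between standard pairs}\label{Sec:Factorization}

A birational map of pairs makes its source and target two completions of one surface $S$. Let $\mathcal{G}_S$ be the graph whose vertices are the standard completions of $S$, two of them being joined if the identity of $S$ extends to a link between them. The factorization statement of the introduction is the first assertion of the following theorem.

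\begin{thm}\label{Thm:Main}
For every surface $S$, any two vertices of $\mathcal{G}_S$ are joined by a unique shortest path. The existence of a special segment and its family depend only on $S$. Moreover:
\begin{enumerate}
\item if there is no special segment, or in family \emph{V}, $\mathcal{G}_S$ has one vertex;
\item in family \emph{I}, $\mathcal{G}_S$ is a complete graph of fibered modifications;
\item in family \emph{II}, the shortest paths are the reduced compositions of fibered modifications and reversions;
\item in family \emph{III}, $\mathcal{G}_S$ is a bi-infinite line of fibered modifications;
\item in family \emph{IV}, $\mathcal{G}_S$ is a trivalent tree of flips.
\end{enumerate}
\end{thm}

\begin{para}\label{Par:Literature}
Standard forms of weighted graphs were studied by D.~Daigle \cite{Dai} and in \cite{FKZ}; see also \cite{PZ}. By \cite[Theorem 3.1]{FKZ}, a birational transformation between semistandard graphs is a composition of elementary transformations, and \cite{FKZ2} applies this to complex surfaces. The transformations of standard chains and cycles are also described in \cite{FKZ}. With the standard forms used there, shortest factorizations into fibered modifications are not unique (Example~\ref{Exa:Torus}). Over algebraically closed fields of characteristic zero, the trivalent tree for triangles was constructed by D.~Chunaev, A.~Perepechko and D.~Shunin \cite{CPS}, following M.~H.~El-Huti \cite{ElH}. A different factorization, for irreducible boundaries on singular completions, is due to A.~Dubouloz and S.~Lamy \cite{DL}. What Theorem~\ref{Thm:Main} adds is uniqueness for all boundaries, and both existence and uniqueness over all fields.

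The division into segments, Propositions~\ref{Prp:Existence} and~\ref{Prp:Local}, and Lemma~\ref{Lem:Inner} adapt ideas of \cite{FKZ} to arbitrary fields. The development of a cycle in \S\ref{Sub:Cycles} is the familiar one from toric geometry, compare \cite{GHK}. Following a curve through a factorization, as in \S\ref{Sub:Chains}, is a device used for the plane in \cite{BS}.
\end{para}

The proof first shows that only the special segments can change, and then treats chains and cycles separately.

\subsection{Reduction to the special segments}

Let $(X,B)\stackrel{\sigma}{\leftarrow}(Z,B_Z)\stackrel{\sigma'}{\rightarrow}(X',B')$ be morphisms of completions such that no superfluous component of $B_Z$ is contracted by both.

\begin{lem}\label{Lem:Key}
Let $\Gamma\subset B$ and $\Gamma'\subset B'$ be closed subsets with $\sigma^{-1}(\Gamma)=\sigma'^{-1}(\Gamma')$. If $\sigma'$ is not an isomorphism over $\Gamma'$, then $\Gamma$ contains a linear component of $B$ which is superfluous or has nonnegative weight. If $(X,B)$ is standard, the segment of this component is special.
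\end{lem}

\begin{proof}
Let $G$ be the last exceptional curve of $\sigma'$ over some point of $\Gamma'$. It is superfluous in $Z$, so it is not contracted by $\sigma$. Hence $\sigma$ maps it isomorphically onto a component $D\subset\Gamma$. Every node on $D$ is the image of a node on $G$, so $D$ is linear. We have $w(D)\geq w(G)=-1$. If equality holds, then $\sigma$ is an isomorphism near $G$, and $D$ is superfluous. The last assertion follows from the definition of a rigid segment.
\end{proof}

For the rest of this section, $X$ and $X'$ are standard completions of $S$, and $Z$ is their minimal resolution.

\begin{prop}\label{Prp:Local}
The completions $X$ and $X'$ have the same rupture components. The relation $\sigma^{-1}(\Sigma)=\sigma'^{-1}(\Sigma')$ defines a bijection between their segments, under which special segments correspond to special segments. The map $X\dashrightarrow X'$ is an isomorphism between the complements of the special segments.
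\end{prop}

\begin{proof}
a) Write $\sigma'$ as a sequence of blow-ups $Z=Z_N\to\dots\to Z_0=X'$. Let $R$ be a rupture component of $B$ and let $x\in R$ be a node of $B$. We claim that $x$ is a node of every $Z_j$ of which $R$ is a component.

Suppose not, and let $\Gamma_Z$ be the fiber of $Z\to Z_j$ over $x$. It is a curve, since $x$ is a node of $B_Z$. Since $R$ is the only component of $Z_j$ through $x$, it is a connected component of the divisor $B_Z-R$. Each fiber of $\sigma$ is a point or a connected curve in $B_Z-R$. Hence $\Gamma_Z=\sigma^{-1}(\Gamma)$, where $\Gamma=\sigma(\Gamma_Z)$. By Lemma~\ref{Lem:Key}, applied to $X\leftarrow Z\to Z_j$ and $\Gamma'=\{x\}$, the set $\Gamma$ meets a special segment $\Sigma$. The connected curve $\sigma^{-1}(\Sigma)\subset B_Z-R$ is then contained in $\Gamma_Z$. But $\Gamma_Z$ is negative definite and $\Sigma$ is not. This proves the claim.

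By the claim, $R$ is not linear in any $Z_j$. In particular it is not the exceptional curve of any $Z_j\to Z_{j-1}$. So it is a rupture component of $B'$. The converse holds by symmetry.

b) Remove these common rupture components from the divisor $B_Z$. The connected components of what remains are the curves $\sigma^{-1}(\Sigma)$, where $\Sigma$ is a segment of $B$, together with some fibers of $\sigma$. The same holds for $\sigma'$. If $\sigma^{-1}(\Sigma)$ were a fiber of $\sigma'$, then $\Sigma$ would be negative definite, and special by Lemma~\ref{Lem:Key}, which is impossible. By symmetry we obtain the bijection $\Sigma\leftrightarrow\Sigma'$.

c) Let $\Sigma$ be rigid. By Lemma~\ref{Lem:Key}, $\sigma'$ is an isomorphism over $\Sigma'$, and we identify $\Sigma'$ with $\sigma^{-1}(\Sigma)$. Suppose that $\sigma$ is not an isomorphism over $\Sigma$. Then $\Sigma'$ has a superfluous component $G$ contracted by $\sigma$, so $\Sigma'$ is special. Its weights are negative, and they remain negative after contracting $G$, because the resulting curve is still obtained from $\Sigma$ by blow-ups. However, a special segment with negative weights is a cycle of $(-1)$-curves, in which every contraction creates a $0$-curve. Hence $\sigma$ is an isomorphism over $\Sigma$, and $\Sigma'$ is rigid with the same components as $\Sigma$.

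Thus $\sigma$ and $\sigma'$ contract the same curves outside the preimage of the special segments, which gives the last assertion.
\end{proof}

If $X$ has no special segment, it follows that $X=X'$. In general, a blow-up changes neither the first Betti number of the dual graph, nor the numbers $(i_+,i_0)$ of positive and zero eigenvalues of the intersection matrix. So cycles correspond to cycles, and chains correspond to chains with the same $(i_+,i_0)$. This invariant is $(0,1)$ for $[0]$, it is $(1,1)$ for $[0,0,0]$, and it is $(1,0)$ in family II. Each of these three classes of chains is therefore preserved.

\subsection{Chains}\label{Sub:Chains}

\begin{lem}\label{Lem:ChainsI}
If $X$ has a segment of type $[0]$ or $[0,0,0]$, the end components of all special segments of $X$ and $X'$ define the same ruling.
\end{lem}

\begin{proof}
Disjoint $0$-curves on one completion define the same ruling. If $\Sigma=F$ and $\Sigma'=F'$, the fibers $\sigma^*F$ and $\sigma'^*F'$ have the same support, so $\pi_F=\pi_{F'}$. If $\Sigma$ has type $[0,0,0]$ and ends $F_1,F_2$, the kernel of the intersection form on $\sigma^{-1}(\Sigma)$ is spanned by $\sigma^*F_1-\sigma^*F_2$. It is also spanned by $\sigma'^*F_1'-\sigma'^*F_2'$. Comparing positive and negative parts, we see that $\sigma^*F_1$ has the same support as some $\sigma'^*F_i'$, and we conclude as before.
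\end{proof}

Suppose now that $\Sigma=F\tr C\tr E$ is in family II. By Proposition~\ref{Prp:Local}, the surface $S^+=X\setminus\Sigma$ is the same for all standard completions of $S$. Each of them is thus a $1$-standard completion of $S^+$. As $F$ is the only $0$-curve of $B$, a link between two of them is the same thing as a link of $1$-standard pairs.

The divisor $B-\Sigma$ meets $\Sigma$ in at most two points, neither of which is a singular point of $\Sigma$. There is at most one on $F$, which we call the \emph{head}, and at most one on the last component, which we call the \emph{tail}. The tail does not lie on $F$.

\begin{prop}\label{Prp:ChainsII}
Let $X=X_0\stackrel{\phi_1}{\dashrightarrow}\cdots\stackrel{\phi_n}{\dashrightarrow}X_n=X'$ be the reduced factorization between the $1$-standard completions $X$ and $X'$ of $S^+$. Then every $X_i$ is a standard completion of $S$.
\end{prop}

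\begin{proof}
Call a link starting from $(X,\Sigma)$ \emph{admissible} if $X$ has no head, or if it is the reversion centered at the head. The target of an admissible link is a standard completion of $S$. Indeed, an admissible fibered modification is an isomorphism near $B-\Sigma$, and an admissible reversion is a sequence of moves by Theorem~\ref{Thm:BD}(a). The same description shows that the reversion centered at the head sends the branch of $B-\Sigma$ at the head to the tail of the new completion.

By induction on $n$, it suffices to prove that $\phi_1$ is admissible when $n\geq2$. Suppose that $X$ has a head $x_0$ which is not the center of $\phi_1$. Let $x_i\in X_i$ be the point at which the branch of $B-\Sigma$ at $x_0$ meets the zigzag of $X_i$, and let $q_i\in F_i$ be the center of $\phi_i^{-1}$.

If $\phi_1$ contracts $F$, then $x_1=q_1$. Otherwise $\phi_1$ is a reversion and $(*)$ holds. Then $x_1\in F_1\setminus C_1$ and $\phi_2$ is a fibered modification, so $x_2=q_2$. In both cases, Lemma~\ref{Lem:Track} gives
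\[x_{n-1}\in F_{n-1}\qquad\text{and}\qquad x_n=q_n.\]
So $q_n$ is the head of $X'$. In particular $q_n\notin C'$, and $\phi_n^{-1}$ is the reversion centered at the head of $X'$. Hence $x_{n-1}$ is the tail of $X_{n-1}$, which contradicts $x_{n-1}\in F_{n-1}$.
\end{proof}

Every path in $\mathcal{G}_S$ is a factorization for $S^+$, and the unique shortest factorization for $S^+$ is a path in $\mathcal{G}_S$. This proves Theorem~\ref{Thm:Main} for family II.

\subsection{Cycles}\label{Sub:Cycles}

Suppose that the special segments $\Sigma$ and $\Sigma'$ are cycles.

\begin{lem}\label{Lem:Inner}
Over $\Sigma$ and $\Sigma'$, the morphisms $\sigma$ and $\sigma'$ blow up only nodes.
\end{lem}

\begin{proof}
The dual graph of $\sigma^{-1}(\Sigma)=\sigma'^{-1}(\Sigma')$ has exactly one circuit, which passes through all components of $\Sigma$ and of $\Sigma'$. Consider the first center of $\sigma$, or of $\sigma'$, which is not a node. The last exceptional curve over it is superfluous and lies off the circuit. It is therefore contracted by both morphisms, a contradiction.
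\end{proof}

\begin{para}[The development of the cycle]
Orient $\Sigma$ and number its components $D_i$ and its nodes periodically by $i\in\Z$, the period being the length $n$. Choose vectors $v_i\in\Z^2$ such that
\begin{equation}\label{Eq:Fan}
\det(v_i,v_{i+1})=1,\qquad v_{i-1}+v_{i+1}=-w(D_i)\,v_i.
\end{equation}
Lift them to the universal cover $P$ of $\mathbb{R}^2\setminus\{0\}$, so that the argument increases by less than a half-turn at each step. There is a matrix $M\in\mathrm{SL}_2(\Z)$ with $Mv_i=v_{i+n}$, and it lifts to a homeomorphism $\mu$ of $P$ with $\mu v_i=v_{i+n}$. The positive half-turn $\iota$ of $P$ commutes with $\mu$. If $w(D_i)=0$, then $v_{i+1}=\iota v_{i-1}$.

The relations \eqref{Eq:Fan} are preserved if we blow up the node between $D_i$ and $D_{i+1}$ and insert the $\mu$-orbit of $v_i+v_{i+1}$. They are also preserved by the inverse operation. The curves obtained from this node by repeatedly blowing up nodes correspond bijectively to the primitive vectors $av_i+bv_{i+1}$ with $a,b>0$. Here $a$ and $b$ are the multiplicities of the curve in the pull-backs of $D_i$ and $D_{i+1}$.

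By Lemma~\ref{Lem:Inner}, every standard completion $X'$ thus gives a sequence $(v_i')$ in the same space $P$. It satisfies \eqref{Eq:Fan} for the weights of $\Sigma'$, and $\mu$ shifts it by the length of $\Sigma'$. The set $\Delta(X')=\{v_i'\}$ determines the components of $\Sigma'$, hence it determines $X'$.
\end{para}

\begin{para}[The matrix $M$ in each family]\label{Par:Monodromy}
If $M$ has infinite order, let $N=\pm M$ have positive trace and put $Q(v)=\det(v,Nv)$.

a) In a cycle of $(-1)$-curves, $v_i\mapsto v_{i+1}$ is a linear map of order six. So $M$ has order $2,3,6,1$ for $n=3,4,5,6$ respectively. For $((0,0,0))$ it has order four.

b) In family I, let $D_0$ be the component of weight $-m$. Then \eqref{Eq:Fan} gives $Mv_0=\varepsilon v_0$ and $Mv_1=\varepsilon(v_1+mv_0)$, with $\varepsilon=-1$ for $n=2$ and $\varepsilon=1$ for $n=4$. So $M$ has infinite order and $Q(xv_0+yv_1)=-my^2$.

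c) In family III, let $D_{-1}$ and $D_0$ be the $0$-curves, and put $\nu=\iota^{-1}\mu$, which is a lift of $-M$. Since $n=r+2$, we have $v_r=\nu v_0$ and $v_{r+1}=\nu v_1$. So there is a sequence $(e_j)_{j\in\Z}$ in $P$ with $e_j=v_j$ for $0\leq j\leq r+1$ and $e_{j+r}=\nu e_j$ for all $j$. Extending $(n_j)$ periodically, we have
\begin{equation}\label{Eq:Convex}
\det(e_j,e_{j+1})=1,\qquad e_{j-1}+e_{j+1}=n_je_j,\qquad n_j\geq2.
\end{equation}
By induction, $\det(e_i,e_j)$ is positive and increasing in $j$ for $j>i$. Hence the cones spanned by consecutive vectors $e_j$ fill an open sector $K\subset P$ of angle at most a half-turn. The map $\nu$ preserves $K$, moves every ray of $K$ strictly forward, and fixes its two boundary rays. So $-M$ has positive eigenvalues and is not the identity. Thus $M$ has infinite order and $N=-M$. The quadratic form $Q$ is positive on $K$ and vanishes on its boundary. Consequently the connected components of $\{Q>0\}\subset P$ are the sectors $\iota^sK$, $s\in\Z$.

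The $e_j$ are exactly the lattice points of $K$ which are not sums of two lattice points of $K$. Indeed, every lattice point of $K$ is a nonnegative integral combination of two consecutive vectors, so it is such a sum unless it is some $e_j$. Conversely, by \eqref{Eq:Convex}, the linear form equal to $1$ on $e_j$ and $e_{j+1}$ is at least $1$ on every $e_i$. It is then at least $1$ on every lattice point of $K$, so $e_j$ is not such a sum.

These computations show that $M$ determines the family, and the type in families IV and V. In particular $\Sigma$ and $\Sigma'$ are in the same family.
\end{para}

\begin{proof}[End of the proof of Theorem~\ref{Thm:Main}]
Only the case of cycles remains.

\emph{Family} V. The matrix $M$ has order $3$, $4$ or $6$, so it preserves a positive definite quadratic form which is unique up to a scalar. In the basis $(v_0',v_1')$, this form is $x^2+xy+y^2$ for a cycle of $(-1)$-curves and $x^2+y^2$ for $((0,0,0))$. Hence $\Delta(X')$ is the preimage in $P$ of the set of shortest nonzero lattice vectors. It does not depend on $X'$.

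\emph{Family} IV. The set $\Delta(X')$ is the preimage of a set $\{\pm u,\pm v,\pm(u+v)\}$, where $(u,v)$ is a basis of $\Z^2$. The flip which contracts the curves corresponding to $\pm(u+v)$ replaces these vectors by $\pm(u-v)$. These sets, with this adjacency, form the trivalent tree dual to the Farey tessellation \cite[First Lecture]{Con}. All three flips can be performed on every standard completion, and there is no other link because there is no $0$-curve. So $\mathcal{G}_S$ is this tree.

\emph{Family} I. The form $Q$ vanishes exactly on the line $\mathbb{R}v_0$. By \ref{Par:Monodromy}\,b) applied to $X'$, the set $\Delta(X')$ consists of the vectors $\iota^sv_0$ and of one vector between any two consecutive ones. Each of the latter corresponds to a $0$-curve adjacent to the negative component. Let $F\subset X$ and $F'\subset X'$ be the $0$-curves lying between $v_0$ and $\iota v_0$. Both $\sigma^{-1}(F)$ and $\sigma'^{-1}(F')$ consist of the components of $Z$ with a vector strictly between $v_0$ and $\iota v_0$. So $\pi_F=\pi_{F'}$, and $X\dashrightarrow X'$ is an isomorphism or a fibered modification.

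\emph{Family} III. Apply \ref{Par:Monodromy}\,c) to $X'$. Its sector is some $\iota^sK$, so its sequence is $e_j'=\iota^se_{j+t}$ for some $t$. As $\nu$ shifts this sequence by $r$, the cycle $\Sigma'$ has length $r+2$. Since $\mu=\iota\nu$, renumbering $\Sigma'$ by a multiple of its length reduces us to $s=0$. Thus $\Delta(X')$ is one of the sets
\[\Delta_t=\mu^{\Z}\{e_t,\dots,e_{t+r+1}\},\qquad t\in\Z.\]
The sectors $\mu^sK=\iota^sK$ are disjoint, so the $e_j$ lie in distinct $\mu$-orbits. We use them as names for the corresponding components.

Suppose that $\Delta_t$ comes from a completion $X_t$. Its $0$-curves are $e_t$ and $e_{t+r+1}$. The elementary transformations at $e_t$ which bring the weight of $e_{t+1}$ to zero produce a standard completion $X_{t+1}$ with set $\Delta_{t+1}$. Those at $e_{t+r+1}$ which bring the weight of $e_{t+r}$ to zero produce $X_{t-1}$. So all the $X_t$ exist, and the two rulings of $X_t$ are a ruling $\pi_t$ shared with $X_{t-1}$ and a ruling $\pi_{t+1}$ shared with $X_{t+1}$.

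The horizontal components of $\pi_t$ are $e_t$ and $e_{t+r}$. They are the places at infinity of the generic fiber of $\pi_t|_S$, so they depend only on the ruling. Hence the $\pi_t$ are distinct, and the only links are those between consecutive completions $X_t$.
\end{proof}

\section{Trees associated to pairs and rulings}\label{Sec:Tree}

\begin{defn}
The \emph{cells} of a surface $S$ are the following sets of standard completions.
\begin{itemize}
\item In family I, the set of all standard completions.
\item In families III and IV, the edges of $\mathcal{G}_S$.
\item In family II, there are two kinds. The first consists of all standard completions with a given ruling. If $(*)$ fails, the second consists of two completions related by a reversion. If $(*)$ holds, being equal or related by a reversion is an equivalence relation by Theorem~\ref{Thm:BD}(c), and the cells of the second kind are its classes.
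\end{itemize}
In the other cases there is no cell. Let $\mathcal{T}_S$ be the bipartite graph in which each standard completion is joined to the cells containing it.
\end{defn}

\begin{thm}\label{Thm:Tree}
For every surface $S$, the graph $\mathcal{T}_S$ is a tree on which $\Aut(S)$ acts without inversion. The stabilizer of each vertex acts biregularly on a completion of $S$ or preserves a ruling. In particular, $\Aut(S)$ is the fundamental group of a graph of groups whose vertex groups are of these two kinds.
\end{thm}

\begin{proof}
By Theorem~\ref{Thm:Main}, $\mathcal{T}_S$ is connected, and it is a tree except possibly in family II. In that family, a circuit would give a closed sequence of links in which consecutive links belong to distinct cells. Such a sequence is reduced, so its product is not an isomorphism. Hence there is no circuit. The construction is canonical, so $\Aut(S)$ acts and respects the bipartition.

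The stabilizer of a standard completion is $\Aut(X,B)$. In family I, the whole group preserves a ruling. For chains it is the one of Lemma~\ref{Lem:ChainsI}, and for cycles it is defined by the $0$-curves adjacent to the negative component. The members of a cell in family III, or of a cell of the first kind in family II, have exactly one common ruling, which the stabilizer preserves. If $(*)$ holds, the members of a cell of the second kind give the same completion after contracting $C\cup E$, and the stabilizer acts on it. Every other cell consists of two completions, and the stabilizer acts on their minimal resolution. The last assertion is \cite[I.5.4]{Ser}.
\end{proof}

For $1$-standard pairs, the analogous statement \cite[Theorem 4.0.11]{BD} assumes that $(*)$ fails and that the graph of fibrations carries a suitable structure of graph of groups. No such assumption is needed here.

\begin{cor}
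If a group acts on two standard pairs and $\phi$ is an equivariant birational map between them, then the group acts on every pair in the minimal factorization of $\phi$, and all the links are equivariant.
\end{cor}

\begin{proof}
The group fixes two vertices of $\mathcal{G}_S$, hence the unique shortest path between them.
\end{proof}

\begin{cor}\label{Cor:Large}
Suppose that $\Aut(S)$ preserves no ruling and acts biregularly on no completion. Then the boundary of a standard completion of $S$ has a connected component which is a segment in family \emph{II}, \emph{III} or \emph{IV}.
\end{cor}

\begin{proof}
By Theorems~\ref{Thm:Main} and~\ref{Thm:Tree}, there is a special segment $\Sigma$ in one of these families. A cycle is always a connected component of $B$. Suppose that $\Sigma$ is in family II and meets $B-\Sigma$. Then the curve $S^+\setminus S$ has one or two branches at infinity. Each of them is at the tail of some standard completion, since the reversion centered at the head takes the head to the tail.

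Suppose that the same branch is at the tails of $X$ and $X'$. If the minimal factorization of $X\dashrightarrow X'$ contained a reversion, the first one would send the branch to the center of its inverse. By Lemma~\ref{Lem:Track}, the branch would then meet $F'$, which is false. So $X$ and $X'$ have the same ruling. If there is one branch, $\Aut(S)$ preserves this ruling.

If there are two branches, $X$ has a head, which a fibered modification would send to $F'\cap C'$. So $X=X'$. There are then exactly two standard completions, and $\Aut(S)$ acts on their minimal resolution. Both cases contradict the hypothesis.
\end{proof}

\section{Examples and applications}\label{Sec:Examples}

\subsection{The torus and complements of plane cubics}

\begin{example}\label{Exa:Torus}
The standard completions of $\mathbb{G}_m^2$ are its toric completions by a hexagon of $(-1)$-curves. One could try instead the type $((0,0,0,0))$, which is standard in \cite{FKZ}. These completions correspond to bases of $\Z^2$ up to order and signs, and two of them share a ruling exactly when the bases share a vector. The bases $\{(1,0),(0,1)\}$ and $\{(1,1),(2,1)\}$ are then at distance two. They are joined through $\{(1,0),(1,1)\}$ and also through $\{(0,1),(1,1)\}$. So uniqueness fails for this choice.
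\end{example}

\begin{example}
Let $S$ be the complement of a plane cubic with a node whose tangents are defined over $k$. Blowing up the node gives the cycle $((5,-1))$, whose standard form is $((0,0,-2,-2,-2,-2,-3))$. So $\mathcal{G}_S$ is a line.

Now let $S$ be the complement of the cubic $zq(x,y)=x^3$, where $q$ is an irreducible quadratic form over $k$, separable or not. After the blow-up of $(0:0:1)$, the two boundary components meet in the reduced point $q=0$ of the exceptional curve, which has degree two. Both are rupture components, so this is the only standard completion. Hence every automorphism of $S$ extends to $\mathbb{F}_1$, and therefore to $\p^2$.
\end{example}

\subsection{Forms of the affine plane}

Separable forms of $\A^2$ are trivial \cite{Kam}, but nontrivial forms exist over imperfect fields, for instance cylinders over the curves of \cite{Rus}. The forms with a nontrivial $\mathbb{G}_a$-action are described in \cite{Saha}.

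\begin{thm}\label{Thm:Forms}
Let $S$ be a surface over $k$ with $S_{\bar k}\cong\A^2_{\bar k}$. Then $S\cong\A^2_k$ if and only if $S$ has a $k$-automorphism $g$ whose iterates have unbounded degree on $\A^2_{\bar k}$.
\end{thm}

\begin{proof}
On $\A^2_k$ we may take $g(x,y)=(y,y^2+x)$. Conversely, let $g$ be given. It acts on no completion $(X,B)$, for otherwise it would preserve the finite-dimensional spaces $H^0(X,\OO_X(mB))$, which exhaust $\OO(S)$.

Over $\bar k$, it is conjugate to a product of maps $(x,y)\mapsto(y,f(y)+cx)$ with $\deg f\geq2$. This is \cite[Theorem 2.6]{FM}, whose proof uses only the Jung--van der Kulk Theorem. Consider a branch at infinity of a curve. If the pole order of $y$ along it is at least that of $x$, each of these maps multiplies it by $\deg f$ and preserves the inequality. Otherwise the same holds for the inverse maps and the pole order of $x$. So the images of any curve under the powers of $g$ have unbounded degree, and $g$ preserves no ruling.

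Let $(X,B)$ be a standard completion. As $S$ is affine, $B$ is connected. By Corollary~\ref{Cor:Large}, $B$ is a cycle or a chain in family II.

Suppose that $B$ is a cycle. Over the separable closure $k^s$, the boundary then contains two connected curves which meet in exactly two points. Choose a smooth completion $Y$ of $\A^2_{\bar k}$ which dominates $\p^2$ and $X_{\bar k}$. Its boundary is a tree. The fibers of $Y\to X_{k^s}$ are connected, because $X_{k^s}$ is normal and the extension of function fields is purely inseparable. The preimages of our two curves are thus connected curves in a tree with disconnected intersection, which is impossible.

So $(X,B)$ is $1$-standard. By Theorem~\ref{Thm:BD} over $\bar k$, its type is that of the plane, namely $[0,-1]$. An affine surface with such a completion is isomorphic to $\A^2_k$ by \cite[Lemma 5.3.1]{BD}.
\end{proof}

\subsection{Factorization in families}

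Let $k$ be algebraically closed, and let $(X,B)$ be a $1$-standard pair such that $S=X\setminus B$ is affine. For a field $K\supset k$ and $g\in\Aut(S_K)$, let $\rev(g)$ be the number of reversions in the minimal factorization of $g:(X_K,B_K)\dashrightarrow(X_K,B_K)$. It is invariant under field extension, since a reduced composition stays reduced.

\begin{thm}\label{Thm:Families}
Let $V$ be a $k$-variety and let $g$ be a $V$-automorphism of $S\times V$. Then $t\mapsto\rev(g_t)$ is lower semicontinuous on $V$.
\end{thm}

We view the ruling of a $1$-standard completion of $S_K$ as a subring $K[x]\subset\OO(S_K)$, where $x$ has polar divisor $F$. Every $\A^1$-fibration $S_K\to\A^1$ arises in this way \cite[Proposition 4.0.7(b)]{BD}. Call two rulings \emph{adjacent} if they belong to completions related by a reversion.

If $K[x]$ is the ruling of $X_K$, then $\rev(g)$ is the distance between $K[x]$ and $K[x\circ g]$ for this adjacency. Indeed, the minimal factorization gives a path of length $\rev(g)$. Conversely, a path of length $d$ gives a factorization with $d$ reversions, and by Theorem~\ref{Thm:BD}(c) reducing it does not increase their number.

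\begin{lem}\label{Lem:Degree}
There is an integer $\delta$, depending only on the type of $B$, such that any two distinct rulings satisfy $[K(S):K(x,x')]\geq\delta$, with equality if and only if they are adjacent.
\end{lem}

\begin{proof}
Join two completions with these rulings by a reduced composition $\phi_n\circ\dots\circ\phi_1$. Dropping the first link if necessary, we may assume that $\phi_1$ is a reversion. We use the notation of Lemma~\ref{Lem:Track}. Let $v$ be the valuation of the section $C_0$. It is the place at infinity of the generic fiber $\A^1_{K(x)}$ of $x$. By Lemma~\ref{Lem:Track}, its center on $X_i$ is $q_i$ for all $i\geq1$. Let $a_i>0$ be its value on a local equation of $F_i$ at $q_i$. Then
\[[K(S):K(x,x')]=-v(x')=a_n.\]

By Theorem~\ref{Thm:BD}(a), $a_1$ depends only on the type of $X_0$. The displayed formula for $n=1$ is symmetric in $x$ and $x'$, so the reversed type gives the same value. We call this value $\delta$.

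If $\phi_{i+1}$ is a fibered modification, then $a_{i+1}=a_i$. It remains to show that $a_{i+1}>a_i$ if $i\geq1$ and $\phi_{i+1}$ is a reversion. Near $q_i$ we then have $\phi_{i+1}^*F_{i+1}=\alpha F_i+\beta C_i$ with $\alpha,\beta\geq1$. If $(*)$ holds, $\phi_i$ is a fibered modification, so $q_i\in C_i$ and $a_{i+1}>a_i$. If $(*)$ fails, then in the chain of Theorem~\ref{Thm:BD}(a) the curve $F_i$ lies strictly between $F_{i+1}$ and the exceptional curve of $q_{i+1}$. It therefore lies over their common node in the blow-up of $q_{i+1}$. Hence $\alpha\geq2$, and again $a_{i+1}>a_i$.
\end{proof}

As in Furter's work \cite{Fur}, we now specialize rulings by taking limits of additive group actions.

\begin{proof}[Proof of Theorem~\ref{Thm:Families}]
Let $W\subset V$ be closed and irreducible. The minimal factorization at its generic point consists of finitely many blow-ups of rational points and contractions, so it spreads out over a dense open subset of $W$. After shrinking this subset, distinct centers stay distinct, and the factorization is reduced in every fiber. Hence $t\mapsto\rev(g_t)$ is constructible, and it suffices to show that it does not increase under specialization.

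So let $R=\kappa[[s]]$, with $\kappa\supset k$ algebraically closed, let $K$ be its fraction field, and let $g$ be an $R$-automorphism of $S_R$. Put $A=\OO(S)\otimes_kR$, and denote reduction modulo $s$ by a bar. We must prove that $\rev(\bar g)\leq\rev(g_K)$.

Let $K[x]$ be a ruling. Expand $x$ in a $k$-basis of $\OO(S)$ containing $1$. Subtracting a constant and rescaling, we may assume that $x\in A$ and $\bar x\notin\kappa$. We claim that $\bar x$ lies in a ruling $\kappa[u]$ of $S_\kappa$.

For some nonzero $f\in K[x]$ we have $\OO(S_K)[1/f]=K[x,1/f][y]$. For large $m$, the rule $y\mapsto y+f^m\tau$ defines a nontrivial $\mathbb{G}_a$-action on $S_K$ which fixes $x$. Write it as $b\mapsto\sum_j\partial_j(b)\tau^j$, and let $b_1,\dots,b_l$ generate $\OO(S)$. After adjoining a root of $s$ and renaming it $s$, we can rescale $\tau$ so that the finitely many nonzero elements $\partial_j(b_i)$ with $j\geq1$ all lie in $A$, but not all in $sA$. The action then reduces to a nontrivial $\mathbb{G}_a$-action on $S_\kappa$ which fixes $\bar x$.

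In any characteristic, the ring of invariants of such an action is algebraically closed in $\OO(S_\kappa)$, and after inverting one invariant $\OO(S_\kappa)$ becomes a polynomial ring in one variable over it \cite[Chapter I, \S1]{Miy}. Here it is the ring of a normal affine curve, which is rational by L\"uroth's theorem. Its units are constant, because the intersection matrix of $B$ is nondegenerate. So it equals $\kappa[u]$, where $u:S_\kappa\to\A^1$ is an $\A^1$-fibration. This proves the claim. The ruling $\kappa[u]$ is unique, being the algebraic closure of $\kappa[\bar x]$ in $\OO(S_\kappa)$.

Now let $x_0\in\OO(S)$ define the ruling of $X$, and put $d=\rev(g_K)$. Choose a path of adjacent rulings $K[x_0],\dots,K[x_d]$ with $x_d=x_0\circ g$ and all $x_i$ normalized as above. Let $\kappa[u_i]$ be the ruling containing $\bar x_i$. Then $\kappa[u_0]=\kappa[x_0]$ and $\kappa[u_d]=\kappa[x_0\circ\bar g]$.

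Suppose that $\kappa[u_i]\neq\kappa[u_{i+1}]$. Then $\bar x_i$ and $\bar x_{i+1}$ are algebraically independent. The $s$-adic valuation of $K(S)$ has residue field $\kappa(S)$, and its restriction to $K(x_i,x_{i+1})$ has residue field $\kappa(\bar x_i,\bar x_{i+1})$. Since a residue degree is at most the degree of the extension,
\[[\kappa(S):\kappa(u_i,u_{i+1})]\leq[\kappa(S):\kappa(\bar x_i,\bar x_{i+1})]\leq[K(S):K(x_i,x_{i+1})]=\delta.\]
By Lemma~\ref{Lem:Degree}, $\kappa[u_i]$ and $\kappa[u_{i+1}]$ are adjacent. Hence $\rev(\bar g)\leq d$.
\end{proof}

\end{document}
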